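\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prb}[thm]{Problem}

\newcommand{\BvN}{Birkhoff--von Neumann}
\newcommand{\PMc}{\mbox{PM-compact}}
\newcommand{\nue}{\nu_{\mathrm e}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\din}{\mathrm{in}}
\newcommand{\dout}{\mathrm{out}}

\title{Conformal packings of cycles:\\ an optimal Erd\H{o}s--P\'osa theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conformal packing in a graph is a set of vertex-disjoint cycles whose deletion leaves a graph with a perfect matching. Carvalho, Kothari, Wang and Lin determined the matching covered graphs that have no conformal packing of two cycles; these are the ones that are both \BvN\ and \PMc. We consider packings of $k$ cycles, for every $k$, in all graphs that have a perfect matching.

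\smallskip
We prove that if $G$ has no conformal packing of $k$ cycles, then every perfect matching of $G$ contains $O(k\log k)$ edges such that, once their ends are deleted, the rest of $G$ can be removed by repeatedly deleting a vertex of degree one together with its neighbour. If only packings of $k$ even cycles are excluded, then every perfect matching has a forcing set of size $O(k\log k)$, and the number of perfect matchings is at most $(|V(G)|+|E(G)|)^{60(k-1)}$. The two bounds $O(k\log k)$, and the exponent, are best possible up to constant factors.

\smallskip
It follows that, for each fixed $k$, the existence of either kind of packing can be decided in polynomial time.
\end{abstract}

\tableofcontents

\section{Conformal packings}

Our graphs are finite and have no loops. Parallel edges are allowed, and two of them form a cycle of length two. For a graph $G$, we write $\|G\|:=|V(G)|+|E(G)|$, and $\Phi(G)$ is the number of perfect matchings of $G$; the graph with no vertices has one. For a set $S$ of edges, $V(S)$ is the set of their ends. For a set $X$ of vertices, $\partial(X)$ is the set of edges with exactly one end in $X$. Logarithms are to the base two.

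\smallskip
A graph is {\it matchable} if $\Phi(G)\geq 1$. It is {\it matching covered} if it is connected, has an edge, and has each of its edges in a perfect matching. A {\it conformal packing} of a matchable graph $G$ is a set of pairwise vertex-disjoint cycles such that deleting all their vertices leaves a matchable graph. We let $\nu(G)$ be the largest size of a conformal packing, and $\nue(G)$ the largest size of one that consists of even cycles. Equivalently, $\nue(G)$ is the largest number of cycles in the symmetric difference $M\sd M'$ of two perfect matchings.

\subsection{Packings of two cycles}

A matchable graph is {\it \BvN} if its perfect matching polytope is defined by the non-negativity and degree constraints alone, and it is {\it \PMc} if any two vertices of this polytope are adjacent. By a theorem of Balas \cite{bala81}, the first property holds exactly when there is no conformal packing of two odd cycles. By results of Balinski and Russakoff \cite{baru74} and of Chv\'atal \cite{chva75}, the second holds exactly when there is no conformal packing of two even cycles. Carvalho, Kothari, Wang and Lin \cite{ckwl20} found the matching covered graphs that have both properties. We refer to their paper for the two graphs of order eight that are named below.

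\begin{thm}[\cite{ckwl20}]
\label{thm:ckwl}
A matching covered graph $G$ of minimum degree at least three is \BvN\ and \PMc\ if and only if $\nu(G)<2$. In that case the underlying simple graph of $G$ is $K_2$, $K_{3,3}$, an odd wheel, $K_4\odot K_{3,3}$ or the Murty graph.
\end{thm}

They also determined which edges may be multiple, and deduced that the condition $\nu(G)<2$ can be tested in polynomial time for matching covered graphs.

\subsection{Packings of many cycles}

The parameter $\nue$ has a polyhedral meaning beyond \PMc\ graphs. The smallest face of the perfect matching polytope that contains $M$ and $M'$ is a cube, whose dimension is the number of cycles of $M\sd M'$. Thus $\nue(G)$ is the largest dimension of a face that is a cube. It is natural to ask what becomes of Theorem~\ref{thm:ckwl} when two is replaced by an arbitrary integer.

\begin{prb}
\label{prb:main}
For each $k\geq 2$, describe the matchable graphs with $\nu(G)<k$, and those with $\nue(G)<k$. Can they be recognized in polynomial time?
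\end{prb}

Two notions are needed for our answer. A {\it forcing set} of a perfect matching $M$ is a subset $S$ of $M$ that lies in no other perfect matching; that is, $\Phi(G-V(S))=1$. A graph is {\it dismantlable} if its vertices can be listed as $a_1,b_1,\dots,a_r,b_r$ in such a way that, for each $i$, once $a_1,b_1,\dots,a_{i-1},b_{i-1}$ have been deleted, the vertex $a_i$ has degree one and its neighbour is $b_i$. A dismantlable graph has a unique perfect matching, and it has $\nu=0$.

\subsection{Main result}

\begin{thm}{\sc [The Main Theorem]}
\label{thm:main}
There is an absolute constant $c$ such that the following hold for every integer $k\geq 2$, every matchable graph $G$ and every perfect matching $M$ of $G$.
\begin{enumerate}[(i)]
\item If $\nu(G)<k$, then $M$ has a subset $S$ of size at most $ck\log k$ such that $G-V(S)$ is dismantlable.
\item If $\nue(G)<k$, then $M$ has a forcing set of size at most $ck\log k$, and
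$$\Phi(G)\leq \|G\|^{60(k-1)}.$$
\item One can decide whether $\nu(G)<k$ in time $\|G\|^{O(k\log k)}$, and whether $\nue(G)<k$ in time $\|G\|^{O(k)}$.
\end{enumerate}
\end{thm}

In Section~\ref{sec:families} we show that the two bounds $ck\log k$ and the exponent $60(k-1)$ are best possible up to constant factors, even for bipartite matching covered graphs.

\smallskip
Statement (ii) puts no restriction on odd cycles, and so it needs no analogue of the \BvN\ hypothesis. It also has an approximate converse. A forcing set of $M$ meets every $M$-alternating cycle, so a graph in which every perfect matching has a forcing set of size at most $f$ satisfies $\nue\leq f$. We claim no such converse for (i). Unlike Theorem~\ref{thm:ckwl}, our theorem does not list the graphs in question, although (iii) recognizes them exactly.

\smallskip
We now mention the closest earlier work. For $k=2$, the \PMc\ bipartite and near-bipartite graphs were characterized by Wang, Lin, Carvalho, Lucchesi, Sanjith and Little \cite{wlclsl13}, and the planar \PMc\ bricks have recently been studied by Zhang, Li and Lu \cite{zll26}. For general $k$, the model is the theorem of Erd\H{o}s and P\'osa \cite{erpo65}: a graph without $k$ disjoint cycles can be made into a forest by deleting $O(k\log k)$ vertices. That theorem does not apply here, because any graph becomes dismantlable when a leaf is attached to each vertex.

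\smallskip
In a bipartite graph, the $M$-alternating cycles correspond to the directed cycles of a digraph. Hence the theorem of Reed, Robertson, Seymour and Thomas \cite{rrst96} gives forcing sets of bounded size in the bipartite case, with a far larger bound. For planar bipartite graphs there is an exact minimax relation, due to Pachter and Kim \cite{paki98}. Those two results pack cycles that alternate with respect to the given matching $M$. Our proof uses the freedom to change the matching, and it gives no bound for that fixed-matching problem.

\smallskip
The counting argument in Section~\ref{sec:counting} borrows a vertex scaling, and an estimate along paths, from OpenAI's approximation scheme for counting perfect matchings \cite{oai26}. We prove the form of the estimate that we need.

\section{Forcing sets}

Most of the work lies in the next two theorems. We assume them in this section and derive the Main Theorem. Their proofs are in Sections~\ref{sec:counting} and~\ref{sec:unique}, respectively.

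\begin{thm}
\label{thm:counting}
Every nonempty matchable graph $G$ satisfies $\Phi(G)\leq\|G\|^{60\,\nue(G)}$.
\end{thm}

\begin{thm}
\label{thm:unique}
Let $G$ be a graph with a unique perfect matching $M$, and let $\nu:=\nu(G)$. Then $M$ has a subset $S$ of size at most $16\nu\log(2\nu)$ such that $G-V(S)$ is dismantlable. (For $\nu=0$ the bound is read as zero.)
\end{thm}

\subsection{Three perfect matchings}

As in Simonovits's proof \cite{simo67} of the Erd\H{o}s--P\'osa theorem, we pass to a subdivision of a cubic graph. The following theorem of Esperet, Kardo\v{s}, King, Kr\'al' and Norine \cite{ekkkn11} allows parallel edges.

\begin{thm}[\cite{ekkkn11}]
\label{thm:ekkkn}
A bridgeless cubic graph on $t$ vertices has at least $2^{t/3656}$ perfect matchings.
\end{thm}

Combining it with Theorem~\ref{thm:counting}, we obtain a statement of independent interest. Cubic graphs of logarithmic girth show that its order of magnitude cannot be improved.

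\begin{cor}
\label{cor:cubic}
Every bridgeless cubic graph $H$ on $t\geq 2$ vertices satisfies
$$\nue(H)\geq \frac{t}{60\cdot 3656\cdot\log(5t/2)}.$$
In particular, if $\nue(H)<k$, then $t=O(k\log k)$. \qed
\end{cor}

A {\it branch vertex} of three perfect matchings is a vertex at which they use three distinct edges.

\begin{lem}
\label{lem:branch}
If $\nue(G)<k$, then any three perfect matchings $M_1,M_2,M_3$ of $G$ have $O(k\log k)$ branch vertices.
\end{lem}
\begin{proof}
Let $J$ be the spanning subgraph with edge set $M_1\cup M_2\cup M_3$. A vertex of degree two in $J$ is incident with one edge that lies in a single $M_i$, and with one edge that lies in the other two matchings. Both ends of an edge of the latter kind have degree two.

Leave a branch vertex along its edge of $M_i$, and continue through vertices of degree two. The edges traversed belong alternately to $M_i$ alone and to the other two matchings. We therefore arrive at a branch vertex by an edge of $M_i$, after an odd number of steps. It is not the starting vertex, which has only one edge of $M_i$.

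Thus the components of $J$ that contain branch vertices arise from a cubic graph $H$ by replacing edges with paths of odd length. The indices $i$ give a proper $3$-edge-colouring of $H$. Each edge of $H$ lies on a two-coloured cycle, so $H$ is bridgeless.

A conformal packing of even cycles of $H$ lifts to one of $G$. Indeed, the inner vertices of each unused path can be matched along that path, and the other components of $J$ are matched by $M_1$. Hence $\nue(H)<k$, and Corollary~\ref{cor:cubic} applies.
\end{proof}

\subsection{Minimum forcing sets}

We use the following theorem of Cunningham and Marsh \cite{cuma78}.

\begin{thm}[\cite{cuma78}]
\label{thm:cm}
Let $\omega$ be a non-negative integer weighting of the edges of a graph. There are non-negative integers $y(v)$, for the vertices $v$, and $z(B)$, for the vertex sets $B$ of odd size, such that
$$\sigma(e):=y(u)+y(v)+\sum_{B\supseteq\{u,v\}}z(B)-\omega(e)\geq 0$$
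for every edge $e=uv$, and such that the largest weight of a matching equals
$\sum_v y(v)+\sum_B z(B)(|B|-1)/2$.
\end{thm}

\begin{lem}
\label{lem:hitting}
Let $M$ be a perfect matching of $G$, let $T\subseteq M$, and let $j$ be the largest number of edges of $T$ that a perfect matching omits. Then $M$ has a subset $S$ of size at most $3j$ such that every perfect matching that contains $S$ also contains $T$.
\end{lem}
\begin{proof}
Let $n:=|V(G)|$. Give weight $n-1$ to the edges of $T$ and weight $n$ to all other edges. Every perfect matching is then heavier than every matching that is not perfect, and $\omega(M')=\omega(M)+|T-M'|$ for every perfect matching $M'$. So the largest weight is $\omega(M)+j$. Take $y,z,\sigma$ from Theorem~\ref{thm:cm}. Summing $\sigma$ over a perfect matching $M'$ gives
\begin{equation}
\label{eq:deficit}
j-|T-M'|=\sum_{e\in M'}\sigma(e)+\sum_B z(B)\,\frac{|M'\cap\partial(B)|-1}{2}.
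\end{equation}
All terms on the right are non-negative integers, and for $M'=M$ their sum is $j$.

Let $S$ consist of the edges $e\in M$ with $\sigma(e)>0$, together with the edges of $M\cap\partial(B)$ for all $B$ such that $z(B)>0$ and $|M\cap\partial(B)|\geq 3$. Since $h\leq 3(h-1)/2$ for $h\geq 3$, we have $|S|\leq 3j$. If $M'\supseteq S$, then each positive term that occurs in (\ref{eq:deficit}) for $M$ is at least as large for $M'$. The right side is then at least $j$, and so $T\subseteq M'$.
\end{proof}

\begin{prop}
\label{prop:forcing}
If $\nue(G)<k$, then every perfect matching $M$ of $G$ has a forcing set of size $O(k\log k)$.
\end{prop}
\begin{proof}
Let $T$ be a smallest forcing set of $M$. We first show the following.
\begin{quote}
$(*)$\quad For every $Y\subseteq T$, some perfect matching contains $T-Y$ and omits at least $|Y|/3$ edges of $Y$.
\end{quote}
Apply Lemma~\ref{lem:hitting} in the graph $G-V(T-Y)$, with $Y$ in the role of $T$. For the resulting set $S$, the union $(T-Y)\cup S$ is a forcing set of $M$. Hence $3j\geq|S|\geq|Y|$, which proves $(*)$.

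Taking $Y=T$, we obtain a perfect matching $M_2$ such that $T':=T-M_2$ has at least $|T|/3$ edges. These edges lie on the cycles of $M\sd M_2$, of which there are fewer than $k$. On each cycle, group the edges of $T'$ into consecutive pairs $(e,e')$, leaving at most one edge over. Associate with each pair the subpath of the cycle that begins with $e$ and ends with $e'$, so that these subpaths are pairwise vertex-disjoint. Now let $Y$ be the set of first members of the pairs. Then $|Y|\geq(|T'|-k)/2$. Let $M_3$ be the perfect matching that $(*)$ provides for this $Y$.

Consider a pair $(e,e')$ with $e\notin M_3$. We have $e'\in M_3$, because $e'\in T-Y$. Suppose that the associated subpath contains no branch vertex of $M,M_2,M_3$. Then, at each of its vertices, $M_3$ uses the edge of $M$ or the edge of $M_2$. Moving along the subpath from $e'$, we see that $M_3$ contains all its edges of $M$. This includes $e$, a contradiction.

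The number $t$ of branch vertices is thus at least $|Y|/3$. It follows that $|T|\leq 18t+3k$, and $t=O(k\log k)$ by Lemma~\ref{lem:branch}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Statement (ii) follows from Proposition~\ref{prop:forcing} and Theorem~\ref{thm:counting}.

\smallskip
For (i), suppose that $\nu(G)<k$. Then $\nue(G)<k$, so $M$ has a forcing set $S_1$ of size $O(k\log k)$. The graph $G':=G-V(S_1)$ has the unique perfect matching $M-S_1$, and $\nu(G')\leq\nu(G)$. Theorem~\ref{thm:unique}, applied to $G'$, gives a set $S_2$ of size $O(k\log k)$. The set $S:=S_1\cup S_2$ is as required.

\smallskip
We turn to (iii). Perfect matchings can be listed with polynomial delay: branch on whether an edge is used, and discard empty branches by Edmonds's algorithm \cite{edmo65}. If more than $\|G\|^{60(k-1)}$ perfect matchings appear, then $\nue(G)\geq k$ by (ii). Otherwise we compute $\nue(G)$ by examining all pairs of them.

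\smallskip
To decide whether $\nu(G)<k$, find a perfect matching $M$. For each $S\subseteq M$ of size at most $ck\log k$, test whether $G-V(S)$ is dismantlable. This can be done greedily, since deleting any leaf and its neighbour preserves dismantlability. If no set passes the test, then $\nu(G)\geq k$ by (i). Otherwise fix such a set $S$, and list first the vertices of $V(S)$ and then the vertices $a_1,b_1,a_2,b_2,\dots$ of $G-V(S)$ in dismantling order. We shall compute $\nu(G)$ exactly.

Call a conformal packing, together with a perfect matching of the remaining vertices, a {\it cover}. In a cover, give weight one to each cycle edge and weight two to each matching edge, so that the weight at every vertex is two. Consider the initial segment $U:=V(S)\cup\{a_1,b_1,\dots,a_i,b_i\}$. All edges at $a_1,\dots,a_i$ go to the set $V(S)\cup\{b_1,\dots,b_i\}$. They account for $2i$ of the total weight $4|S|+2i$ at that set. So the cover has at most $4|S|$ edges in $\partial(U)$. Every other initial segment lies within $V(S)$, or differs from such a set $U$ by one vertex. Hence a cover has at most $4|S|+2$ edges in the cut of any initial segment.

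For an initial segment $U$, a {\it partial cover} consists of disjoint sets $F$ and $N$ of edges, each edge having at least one end in $U$. We require that every vertex of $U$ meets either two edges of $F$ and none of $N$, or one edge of $N$ and none of $F$. The {\it value} of the partial cover is the number of cycles of $F$ inside $U$. Following $F$ through $U$ pairs up the edges of $F\cap\partial(U)$. The {\it signature} consists of $F\cap\partial(U)$, $N\cap\partial(U)$ and this pairing.

When the next vertex $v$ is added to $U$, a partial cover is extended by choosing at most two edges from $v$ to later vertices. The legal choices and the resulting signatures depend only on the old signature. So does the increase in value, which is one if $v$ meets two paired edges and zero otherwise. We can therefore compute the largest value for each signature, segment by segment, discarding signatures with more than $4|S|+2$ edges. No cover is lost by discarding, so the final value is $\nu(G)$. The number of signatures, and hence the running time, is $\|G\|^{O(k\log k)}$.
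\end{proof}

\section{Counting perfect matchings}
\label{sec:counting}

We shall deduce Theorem~\ref{thm:counting} from the fact that some even cycle alternates with respect to a polynomial fraction of all perfect matchings.

\begin{thm}
\label{thm:popular}
If $\Phi(G)\geq 2$, then $G$ has an even cycle $C$ such that
$$\Phi(G-V(C))>\Phi(G)/\|G\|^{60}.$$
\end{thm}

Throughout this section, $G$ is a graph with $n$ vertices, $m$ edges and $\Phi(G)\geq 2$. We put $L:=n+m\geq 4$ and $\lambda:=L^{60}$. We write $Z(X):=\Phi(G-X)$ for $X\subseteq V(G)$, and $Z:=\Phi(G)$. For distinct vertices $x,y$, let $r(x,y):=Z(\{x,y\})/Z$, and let $r(x,x):=0$.

\subsection{Weights on the edges}

The next lemma is the standard exchange along an alternating path; see, for instance, \cite{jsv04}. We omit set braces.

\begin{lem}
\label{lem:four}
For distinct vertices $a,b,c,d$,
$$Z(a,b)\,Z(c,d)\leq Z(a,c)\,Z(b,d)+Z(a,d)\,Z(b,c)+Z\cdot Z(a,b,c,d).$$
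\end{lem}
\begin{proof}
Let $N$ and $N'$ be perfect matchings of $G-a-b$ and of $G-c-d$. The component of $N\sd N'$ that contains $a$ is a path $Q$, which ends at $d$, $c$ or $b$. The pair $(N\sd Q,N'\sd Q)$ is then counted by the first, second or third term on the right, respectively. It has the same symmetric difference as $(N,N')$, so it determines $Q$ and hence $(N,N')$.
\end{proof}

The following lemma is the two-hole case of the hole relocation estimate of \cite{oai26}, with a different constant, and our proof follows the same idea.

\begin{lem}
\label{lem:weights}
There is a positive function $\alpha$ on $V(G)$ with the following property. Let $w(e):=\alpha(x)\alpha(y)$ for each edge $e=xy$. Then every path $P$ with distinct ends $x$ and $y$ satisfies
$$r(x,y)\leq\frac{2n\,\alpha(x)\alpha(y)}{\min_{e\in E(P)}w(e)}.$$
\end{lem}
\begin{proof}
Start with a constant function $\alpha$ so large that
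$$s(x,y):=\frac{r(x,y)}{\alpha(x)\alpha(y)}\leq 1$$
for all $x,y$. Take the vertices $x$ one at a time, and lower $\alpha(x)$ to $\max_y r(x,y)/\alpha(y)$. This number is positive because $G$ is matchable. The inequalities $s\leq 1$ are preserved, and an equality $s(x,y)=1$, once attained, persists. At the end, every vertex $z$ has a partner $z^*\neq z$ with $s(z,z^*)=1$.

We claim that, for each edge $e=xz$ and each vertex $y\neq x$,
\begin{equation}
\label{eq:step}
s(x,y)\leq s(z,y)+2/w(e).
\end{equation}
Adding $e$ to matchings shows that $Z(x,z)\leq Z$, and so $s(x,z)\leq 1/w(e)$. This proves (\ref{eq:step}) when $y=z$. If $z^*=x$, it gives $w(e)\leq 1$, and if $z^*=y$, then $s(z,y)=1$. In these two cases (\ref{eq:step}) follows from $s\leq 1$.

In the remaining case $x,y,z,z^*$ are distinct, and adding $e$ also shows that $Z(x,y,z,z^*)\leq Z(y,z^*)$. Lemma~\ref{lem:four} now gives
$$r(x,y)\,r(z,z^*)\leq 2r(y,z^*)+r(x,z^*)\,r(y,z).$$
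Dividing by $\alpha(x)\alpha(y)\alpha(z)\alpha(z^*)$ and using $s\leq 1$, we obtain (\ref{eq:step}).

Finally, sum (\ref{eq:step}) along $P$ and use $s(y,y)=0$.
\end{proof}

We fix these weights $w$. A {\it ridge} is a path of length at least two in which every inner edge is at least as heavy as each of the two end edges.

\subsection{Families of paths}

For a path $Q$ of odd length, let $p(Q):=Z(V(Q))/Z$. This is the probability that a uniformly random perfect matching of $G$ contains the perfect matching of $Q$. In this subsection we assume that Theorem~\ref{thm:popular} fails for $G$; that is,
\begin{equation}
\label{eq:rare}
Z(V(C))\leq Z/\lambda\quad\text{for every even cycle $C$.}
\end{equation}

\begin{lem}
\label{lem:disjoint}
Assume (\ref{eq:rare}). If $\mathcal Q$ is a set of paths of odd length, all with ends $x$ and $y$, then
$$\sum_{Q\in\mathcal Q}p(Q)\leq r(x,y)+|\mathcal Q|^2/\lambda.$$
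\end{lem}
\begin{proof}
Let $A_Q$ be the set of perfect matchings of $G-x-y$ that contain the second, fourth, $\dots$ edges of $Q$. Then $|A_Q|=Z(V(Q))$, and $N\sd Q$ is a perfect matching of $G$ for each $N\in A_Q$.

Let $Q\neq Q'$, and suppose that $A_Q\cap A_{Q'}$ is nonempty. For each $N$ in this intersection, the perfect matchings $N\sd Q$ and $N\sd Q'$ have symmetric difference $Q\sd Q'$. So $Q\sd Q'$ is a nonempty union of disjoint even cycles. Fix one of them, $C$. It alternates with respect to each of the matchings $N\sd Q$, whence $|A_Q\cap A_{Q'}|\leq 2Z(V(C))\leq 2Z/\lambda$. Therefore
$$\sum_Q|A_Q|\leq\Big|\bigcup_QA_Q\Big|+\binom{|\mathcal Q|}{2}\frac{2Z}{\lambda}\leq Z(x,y)+\frac{|\mathcal Q|^2Z}{\lambda}.\qedhere$$
\end{proof}

Let $P$ be a path of length at least two, with end edges $e$ and $f$. We define two subpaths $P_1$ and $P_2$ of odd length.
\begin{itemize}
\item If $P$ has odd length, then $P_1:=P$, and $P_2$ is obtained by removing both end vertices.
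\item If $P$ has even length, then $P_1$ is obtained by removing the end vertex at $f$, and $P_2$ by removing the end vertex at $e$.
\end{itemize}
The perfect matchings of $P_1$ and $P_2$ are the two classes of alternate edges of $P$. Put $q(P):=p(P_1)p(P_2)$. If $M$ and $M'$ are independent uniformly random perfect matchings, then
\begin{equation}
\label{eq:prob}
\Pr[E(P)\subseteq M\sd M']\leq 2q(P).
\end{equation}

\begin{lem}
\label{lem:ridges}
Assume (\ref{eq:rare}), and let $\beta:=4L^3$. If $\mathcal P$ is a set of ridges with $|\mathcal P|^3\leq\lambda$, then
$$\sum_{P\in\mathcal P}\sqrt{q(P)}\leq\beta.$$
\end{lem}
\begin{proof}
Give each ridge a direction. Its {\it type} records its first vertex and edge, its last vertex and edge, and the parity of its length. There are at most $8m^2$ types, and $8m^2\cdot 3n\leq\frac{32}{9}L^3\leq\beta$. So it suffices to prove the bound $3n$ when $\mathcal P$ is nonempty and all its members have the same type, with end edges $e$ and $f$.

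For $i=1,2$, the paths $P_i$, with $P\in\mathcal P$, are distinct and have the same two ends. Let $r_i$ be the value of $r$ on these ends. The ends of $P_1$ and $P_2$, counted with multiplicity, are the ends of $e$ and $f$. The product of their four $\alpha$-values is therefore $w(e)w(f)$.

Since $P$ is a ridge, the least weight on $P_1$ times the least weight on $P_2$ is at least $w(e)w(f)$. Indeed, for odd length these two weights are at least $\min\{w(e),w(f)\}$ and $\max\{w(e),w(f)\}$, and for even length they are $w(e)$ and $w(f)$. Lemma~\ref{lem:weights} thus gives $r_1r_2\leq 4n^2$.

Let $\Sigma_i:=\sum_{P\in\mathcal P}p(P_i)$ and $\eta:=|\mathcal P|^2/\lambda$. We have $\Sigma_i\leq|\mathcal P|$, and $\Sigma_i-\eta\leq r_i$ by Lemma~\ref{lem:disjoint}. Hence
$$\Sigma_1\Sigma_2\leq r_1r_2+\eta(\Sigma_1+\Sigma_2)\leq 4n^2+2.$$
(The first inequality is immediate if some $\Sigma_i\leq\eta$; otherwise multiply the two bounds on $\Sigma_i-\eta$.) By the Cauchy--Schwarz inequality, $\sum_P\sqrt{q(P)}\leq\sqrt{\Sigma_1\Sigma_2}\leq 3n$.
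\end{proof}

\subsection{Proofs of Theorems~\ref{thm:popular} and~\ref{thm:counting}}

We now cut cycles at their lightest edges. A related decomposition of cycles is used in \cite{oai26}, for a different purpose.

\begin{proof}[Proof of Theorem~\ref{thm:popular}]
Suppose that (\ref{eq:rare}) holds. Call a ridge $P$ {\it likely} if $\sqrt{q(P)}\geq 1/(8\beta)$. There are at most $8\beta^2=128L^6$ likely ridges, since a set of $8\beta^2+1$ of them would contradict Lemma~\ref{lem:ridges}. Define three sets:
\begin{itemize}
\item $\mathcal B$ consists of the likely ridges and all paths of length one or two;
\item $\mathcal P$ consists of the ridges outside $\mathcal B$ that are unions of two members of $\mathcal B$;
\item $\mathcal C$ consists of the even cycles that are unions of at most three members of $\mathcal B$.
\end{itemize}
Then $|\mathcal B|\leq 128L^6+L^2\leq L^{10}$. Consequently $|\mathcal P|^3\leq L^{60}=\lambda$ and $|\mathcal C|\leq L^{30}$.

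We claim that every even cycle $C$ either belongs to $\mathcal C$ or contains a member of $\mathcal P$. A cycle of length two belongs to $\mathcal C$. In a longer cycle, choose three lightest edges. The three subpaths that run from one chosen edge to the next, both included, are ridges, and their union is $C$.

If $C\notin\mathcal C$, it follows that $C$ contains a ridge outside $\mathcal B$. Let $P$ be a shortest one. It has length at least three; let $g$ be a lightest inner edge of $P$. The subpaths from the first edge of $P$ to $g$, and from $g$ to the last edge of $P$, are shorter ridges. Both belong to $\mathcal B$, and so $P\in\mathcal P$. This proves the claim.

Let $M$ and $M'$ be independent uniformly random perfect matchings. With probability at least $1/2$ they differ, and then $M\sd M'$ contains a member of $\mathcal C$ or of $\mathcal P$. By (\ref{eq:rare}), the probability that it contains a member of $\mathcal C$ is at most $2|\mathcal C|/\lambda^2<1/4$. No member of $\mathcal P$ is likely. So, by (\ref{eq:prob}) and Lemma~\ref{lem:ridges}, the probability that it contains a member of $\mathcal P$ is at most
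$$\sum_{P\in\mathcal P}2q(P)\leq\frac{2}{8\beta}\sum_{P\in\mathcal P}\sqrt{q(P)}\leq\frac14.$$
These two probabilities add up to less than $1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
As long as the current graph has at least two perfect matchings, delete the vertices of a cycle given by Theorem~\ref{thm:popular}. Each step leaves a matchable graph, and divides the number of perfect matchings by at most $\|G\|^{60}$. The deleted cycles form a conformal packing of even cycles of $G$. So after at most $\nue(G)$ steps we reach a graph with exactly one perfect matching.
\end{proof}

\section{Graphs with a unique perfect matching}
\label{sec:unique}

In this section we prove Theorem~\ref{thm:unique}. Throughout, $G$ has a unique perfect matching $M$. Our induction rests on a theorem of Kotzig; see \cite{lopl86}.

\begin{thm}[Kotzig]
\label{thm:kotzig}
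If a nonempty connected graph has a unique perfect matching, then some edge of that matching is a bridge.
\end{thm}

\subsection{Darts}

A {\it dart} is an edge of $M$ with a direction, from its tail to its head. The reverse of a dart $d$ is denoted by $\bar d$. Let $D(G)$ be the digraph whose nodes are the darts, with an arc $d\to d'$ whenever an edge outside $M$ joins the head of $d$ to the tail of $d'$. If $d\to d'$ is an arc, then so is $\bar{d'}\to\bar d$.

The head of a dart with no outgoing arc has degree one in $G$. By induction, if $D(G)$ is acyclic, then $G$ is dismantlable. We let $\tau(G)$ be the least size of a set $S\subseteq M$ such that $D(G-V(S))$ is acyclic. It suffices to prove that $\tau(G)\leq 16\nu\log(2\nu)$, where $\nu:=\nu(G)$.

\smallskip
A directed path $d_0,d_1,\dots$ of $D(G)$ traces an $M$-alternating walk in $G$. If its darts lie on distinct edges, then this walk is a path. Otherwise, let $d_0,\dots,d_h$ be the longest initial part whose darts lie on distinct edges. Then $d_{h+1}=\overline{d_g}$ for some $g<h$, and we say that the directed path {\it turns back} from $d_h$ to $\overline{d_g}$. In this case the head of $d_g$, together with the ends of $d_{g+1},\dots,d_h$, spans an odd cycle of $G$.

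\subsection{A chain of bridges}

Suppose that $G$ is nonempty and connected, and put $K_1:=G$. Given $K_i$, use Theorem~\ref{thm:kotzig} to choose a bridge $t_i\in M$ of $K_i$. If $K_i-V(\{t_i\})$ is empty, stop. Otherwise let $K_{i+1}$ be a component of this graph for which $\nu$ is largest.

Write $t_i=x_iy_i$ so that $K_{i+1}$, if it exists, lies on the same side of the bridge as $x_i$. Let $Y_i$ be the vertex set of the component of $K_i-t_i$ that contains $y_i$. We record three immediate facts:
\begin{itemize}
\item $K_i$ is a component of $G-V(\{t_1,\dots,t_{i-1}\})$;
\item the sets $Y_i$ are pairwise disjoint;
\item $M$ contains a perfect matching of $G[Y_i-y_i]$.
\end{itemize}
Let $\din_i$ be the dart from $x_i$ to $y_i$, and let $\dout_i$ be its reverse. Call $i$ {\it active} if $G[Y_i]$ has an odd cycle $C$ such that $G[Y_i]-V(C)$ is matchable.

\begin{lem}
\label{lem:convex}
An $M$-alternating path with both ends in $K_p$ is contained in $K_p$.
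\end{lem}
\begin{proof}
Otherwise the path contains an end of $t_i$ for some $i<p$. Take the least such $i$. Then the path lies in $K_i$. This end of $t_i$ is an inner vertex of the path, so the path uses $t_i$. Its two ends therefore lie on different sides of the bridge $t_i$ of $K_i$. But both lie in $K_{i+1}$, a contradiction.
\end{proof}

\begin{lem}
\label{lem:active}
A directed cycle of $D(G)$ that uses a dart of some $t_i$ contains a directed path from $\dout_a$ to $\din_a$ for some active $a$.
\end{lem}
\begin{proof}
Let $a$ be the least index such that the cycle uses a dart of $t_a$. The closed walk that it traces lies in $K_a$, so it crosses the bridge $t_a$ in both directions. Hence the cycle consists of a directed path from $\dout_a$ to $\din_a$, and a directed path from $\din_a$ to $\dout_a$ whose inner darts lie in $Y_a-y_a$.

The latter path turns back. This yields an odd cycle $C$ in $G[Y_a]$, and an alternating path of even length, possibly trivial, from $y_a$ to a vertex of $C$. The path meets $C$ in that vertex only. Exchanging the edges of $M$ along it shows that $G[Y_a]-V(C)$ is matchable. So $a$ is active.
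\end{proof}

\begin{lem}
\label{lem:chain}
There is a set $S_0\subseteq M$ of size at most $16\nu(G)$ such that no directed cycle of $D(G-V(S_0))$ uses a dart of any $t_i$.
\end{lem}
\begin{proof}
Let $O:=\{\dout_i: i\text{ active}\}$ and $I:=\{\din_i: i\text{ active}\}$. Let $j$ be the largest number of node-disjoint directed paths from $O$ to $I$ in $D(G)$. By Menger's theorem, some $j$ darts meet all directed paths from $O$ to $I$. By Lemma~\ref{lem:active}, the edges of these darts form a suitable set $S_0$, provided that $j\leq 16\nu(G)$. We prove this inequality in three steps.

Choose $j$ disjoint directed paths from $O$ to $I$, none of which has an inner node in $O\cup I$. Let $D^+$ be obtained from $D(G)$ by adding a {\it new arc} $\din_i\to\dout_i$ for each active $i$.

\medskip
\noindent
{\bf Step 1: closing the paths.}
Let $Q$ be one of the chosen paths, from $\dout_a$ to $\din_b$. We define an alternating path $R_Q$ of $G$, a directed cycle $\Gamma_Q$ of $D^+$, and one or two {\it terminal indices}.
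\begin{itemize}
\item Suppose that $Q$ does not turn back. Let $R_Q$ be the path that it traces. Let $\Gamma_Q$ consist of $Q$, the new arc at $b$, the reverses of the darts of $Q$ in the opposite order, and the new arc at $a$. The terminal indices are $a$ and $b$.
\item Suppose that $Q=d_0,d_1,\dots$ turns back from $d_h$ to $\overline{d_g}$. Let $R_Q$ be the path traced by $d_0,\dots,d_h$. Let $\Gamma_Q$ be $d_0,\dots,d_h,\overline{d_g},\dots,\overline{d_0}$, closed by the new arc at $a$. The only terminal index is $a$.
\end{itemize}
In both cases, if $i$ is active and $t_i$ lies on $R_Q$, then $i$ is a terminal index and $y_i$ is an end of $R_Q$. The cycle $\Gamma_Q$ uses only darts of edges of $R_Q$. An edge of $M$ has two darts, so it is used by at most two of the chosen paths. Hence each dart lies on at most two of the cycles $\Gamma_Q$.

\medskip
\noindent
{\bf Step 2: avoiding the sets $Y_i$.}
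Suppose that $p$ is active and that $R_Q$ meets $Y_p-y_p$. We claim that $R_Q$ avoids $V(K_p)-Y_p$. Otherwise some subpath of $R_Q$ joins these two sets. By Lemma~\ref{lem:convex} it lies in $K_p$. It therefore uses $t_p$ and has $y_p$ as an inner vertex, contrary to Step~1.

The set $V(K_p)-Y_p$ contains $x_p$, and it contains $Y_{p'}$ for all $p'>p$. It follows that $R_Q$ meets $Y_p-y_p$ for at most one active $p$, and that such an index $p$ is not terminal.

Form a set $A$ by including each active index independently with probability $1/2$. Call $Q$ {\it safe} if its terminal indices belong to $A$, and $R_Q$ avoids $Y_i-y_i$ for all $i\in A$. This is a condition on at most three distinct indices, so it holds with probability at least $1/8$. Fix $A$ so that at least $j/8$ paths are safe.

Let $V':=V(G)-\bigcup_{i\in A}(Y_i-y_i)$. Let $D'$ be the subdigraph of $D^+$ that consists of the darts with ends in $V'$, the arcs of $D(G)$ between them, and the new arcs at the indices in $A$. For each safe $Q$, the cycle $\Gamma_Q$ lies in $D'$.

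\medskip
\noindent
{\bf Step 3: finding a packing.}
Send half a unit of flow around $\Gamma_Q$ for each safe $Q$. This is a circulation in $D'$, with at most one unit through each node and at least $j/16$ units in total on the new arcs. By the integrality of network flows, $D'$ has node-disjoint directed cycles that together use at least $j/16$ new arcs.

Let $\varphi$ be the permutation of the nodes of $D'$ that maps each node of these cycles to its successor, and fixes all other nodes. Each vertex of $V'$ is the head of exactly one node of $D'$, and the tail of exactly one. So
$$\pi(\text{head of }d):=\text{tail of }\varphi(d)$$
defines a permutation $\pi$ of $V'$. If the new arc at $i$ is used, then $\pi$ fixes $y_i$. Every other vertex of $V'$ is mapped to one of its neighbours in $G$.

Each orbit of $\pi$ of size at least three gives a cycle of $G$, and each orbit of size two gives an edge. For each fixed point $y_i$, cover $Y_i$ by an odd cycle and a matching; this is possible because $i$ is active. For every other $i\in A$, cover $Y_i-y_i$ by edges of $M$. We obtain a conformal packing of $G$ with at least $j/16$ cycles. Thus $j\leq 16\nu(G)$.
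\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

\begin{proof}
We prove that $\tau(G)\leq 16\nu\log(2\nu)$ by induction on the number of vertices. The empty graph is trivial. Both $\tau$ and $\nu$ are additive over components, so we may assume that $G$ is connected. Construct the chain of bridges, and let $H_1,H_2,\dots$ be the components that remain when the ends of all the edges $t_i$ are deleted.

Each $H_\ell$ is perfectly matched by edges of $M$. Conformal packings of disjoint subgraphs of this kind combine to give a conformal packing of $G$. Hence $\sum_\ell\nu(H_\ell)\leq\nu$. Moreover, each $H_\ell$ is a component of some $K_i-V(\{t_i\})$ other than $K_{i+1}$. So $\nu(H_\ell)\leq\nu(K_{i+1})$ and $\nu(H_\ell)+\nu(K_{i+1})\leq\nu$, which give $\nu(H_\ell)\leq\nu/2$.

A directed cycle of $D(G)$ that uses no dart of any $t_i$ lies in some $D(H_\ell)$. By Lemma~\ref{lem:chain},
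$$\tau(G)\leq 16\nu+\sum_\ell\tau(H_\ell).$$
If $\nu=0$, then the right side is zero by induction. Otherwise induction gives $\tau(H_\ell)\leq 16\nu(H_\ell)\log\nu$ for each $\ell$, and so $\tau(G)\leq 16\nu+16\nu\log\nu=16\nu\log(2\nu)$.
\end{proof}

\section{Two infinite families}
\label{sec:families}

It remains to show that the bounds of the Main Theorem have the right order. A dismantlable graph has a unique perfect matching, so the first family serves for both (i) and (ii).

\begin{prop}
There is a constant $\gamma>0$ with the following property. For infinitely many $k$, some bipartite cubic matching covered graph $G$ with $\nu(G)<k$ has a perfect matching whose forcing sets all have size at least $\gamma k\log k$.
\end{prop}
\begin{proof}
Erd\H{o}s and Sachs \cite{ersa63} constructed arbitrarily large cubic graphs whose girth is at least a constant multiple of the logarithm of their order. Passing to a component of the bipartite double cover, we obtain a constant $\delta>0$ and, for infinitely many $n$, a connected bipartite cubic graph $G$ of order $n$ and girth at least $\delta\log n$. Being connected, bipartite and cubic, $G$ is matching covered and bridgeless. Let $k:=\lfloor n/(\delta\log n)\rfloor+1$. Then $G$ does not have $k$ disjoint cycles, and $k\log k=O(n)$.

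Suppose that every perfect matching of $G$ has a forcing set of size at most $f$. A perfect matching is determined by any of its forcing sets. Theorem~\ref{thm:ekkkn} therefore gives
$$2^{n/3656}\leq\sum_{i\leq f}\binom{3n/2}{i}.$$
Hence $f=\Omega(n)=\Omega(k\log k)$.
\end{proof}

\begin{prop}
For all $k\geq 2$ and $t\geq 1$, there is a bipartite matching covered graph $G$ with $\nu(G)<k$, $\|G\|=(k-1)(t+3)$ and $\Phi(G)=t^{k-1}+1$.
\end{prop}
\begin{proof}
Take a cycle of length $2(k-1)$, and replace each edge of one of its two perfect matchings by $t$ parallel edges. The graph has too few vertices to contain $k$ disjoint cycles, and the two counts are immediate.
\end{proof}

Letting $t$ grow, we see that the exponent $60(k-1)$ cannot be replaced by a number smaller than $k-1$.

\smallskip
We have not shown that the running times in Theorem~\ref{thm:main}(iii) are optimal. In particular, we do not know whether either problem can be solved in time $f(k)\,\|G\|^{O(1)}$. Our methods also say nothing about conformal packings that are required to consist of odd cycles.

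\end{document}
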